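\documentclass[twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{claim}[theorem]{}

\def\Hom{\mathrm{Hom}}
\def\ot{\otimes}
\def\can{\mathrm{can}}
\def\cM{\mathfrak M}
\def\hH{\mathcal H}
\def\tr{\triangleright}
\newcommand{\up}[1]{{}^{\langle #1\rangle}}
\newcommand{\dn}[1]{{}_{\langle #1\rangle}}
\newcommand{\co}[1]{{}^{co}#1}
\numberwithin{equation}{section}

\begin{document}
\title[The Schneider type theorem for Hopf algebroids]
{A short proof of the Schneider type theorem for Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

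\begin{abstract}
Let $A$ be a comodule algebra of a Hopf algebroid with a bijective antipode,
and let $B$ be its coinvariant subalgebra. Ardizzoni, B\"ohm and Menini related
relative injectivity of $A$ to the Galois property of $B\subseteq A$ and to the
structure of relative Hopf modules, under the hypothesis that a lifted canonical
map splits over the base algebra. We give an elementary proof of their theorem.
It rests on one identity, which expresses an element of a relative Hopf module
in terms of coinvariants, and on right exactness of the tensor product. The
proof shows that {\em surjectivity} of the canonical map is enough for all the
equivalences, with no flatness or projectivity assumption. The splitting is used
only to obtain relative projectivity of $A$ over $B$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be a Hopf algebra and $A$ a right $H$-comodule algebra with coinvariant
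subalgebra $B$. One calls $B\subseteq A$ a {\em Galois extension} if the
{\em canonical map}
$$
\can:A\ot_B A\to A\ot H,\qquad a\ot_B a'\mapsto aa'_{[0]}\ot a'_{[1]}
$$
is bijective. In examples it is usually much easier to see that this map is onto
than that it is injective. Schneider's theorem \cite[Theorem I]{Schn} closes the
gap when $H$ is a Hopf algebra over a field with a bijective antipode and $A$ is
an injective comodule. By Doi \cite{Doi}, the last condition amounts to the
existence of a {\em total integral}, a colinear map $j:H\to A$ with $j(1)=1$.

Ardizzoni, B\"ohm and Menini extended Schneider's theorem to Hopf algebroids in
\cite[Theorem 5.6]{ABM}. (We always refer to the corrected arXiv version of
their paper.) In place of surjectivity they assume that a lifting of the
canonical map to $A\ot_T A$ has a section which is linear over the base algebra
$L$. Here $T$ is any algebra mapping to $B$.

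The earlier proofs closest to ours all work by improving such a section. For
Hopf algebras, the simplified proofs of Schauenburg \cite{Scha} and of
Schauenburg and Schneider \cite[Theorems 2.2 and 4.9]{SS} first make the section
colinear. It is then replaced by a morphism of relative Hopf modules, and the
Galois property is deduced from the fact that $A\ot H$ is a direct summand of
$A\ot A$. A colinear splitting is also used in the version for tensor categories
\cite[Theorem 8.8]{CS}. In \cite{ABM} the section is improved by means of
relative separable functors. A theorem on Galois comodules of corings
\cite[Theorem 2.1]{BTW} then gives the Galois property, and a further argument
gives the structure theorem for relative Hopf modules. The survey \cite{Bo4}
takes the same route. The structure theorem of \cite{HS}, for a more general
kind of Hopf algebroid, starts from an extension already known to be Galois and
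faithfully flat.

Our proof needs no section. We describe it for a Hopf algebra; for a Hopf
algebroid it is the same. Let $M$ be a relative Hopf module with left
$A$-action and left coaction $m\mapsto m\dn{-1}\ot m\dn{0}$. For $y\in A$ and
$m\in M$ the element
$$
P(y,m):=y_{[0]}\,j\big(S(y_{[1]})\,m\dn{-1}\big)\,m\dn{0}
$$
is coinvariant. Write the coaction of $m$ in any way as $\sum_i h_i\ot m_i$, and
choose any preimages $\sum_\alpha x_{i\alpha}\ot_B y_{i\alpha}$ of the elements
$1\ot h_i$ under $\can$. The antipode axiom gives
\begin{equation}\label{eq:intro}
m=\sum_{i,\alpha}x_{i\alpha}\,P(y_{i\alpha},m_i).
\end{equation}
Hence the action map $n:A\ot_B\co M\to M$ is surjective. Now let $z$ be in its
kernel. Since $H\ot\bullet$ is right exact, the coaction of $z$ can be written
as $\sum_i h_i\ot z_i$ with all $z_i$ in the kernel. The elements $P(y,z_i)$ are
then coinvariants in the kernel of $n$, and these are easily seen to vanish. So
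$z=0$ by \eqref{eq:intro}. The Galois property is the special case $M=H\ot A$.

The kernel of $n$ is never required to be a comodule, which is why no flatness
is needed. We thus obtain the equivalences of \cite[Theorem 5.6]{ABM} under a
weaker hypothesis, and its two one-sided halves merge into a single statement,
Theorem \ref{thm:main}. We have not found this statement for Hopf algebroids in
the literature. Its symmetric form is modelled on \cite[Theorem 4.9]{SS}.

Several ingredients are known, although we prove all of them. The averaging by a
total integral goes back to Doi, and its use for the unit of the adjunction is
standard. The map $P$ occurs in the proof of \cite[Theorem 5.6]{ABM}, where it
is applied to the improved section after the Galois property has been
established. The two easy implications of Theorem \ref{thm:main} and Proposition
\ref{prop:inj} follow \cite{ABM}, and Lemma \ref{lem:Phi} is due to B\"ohm. It
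is also a familiar idea to show that a kernel vanishes because it has no
coinvariants. Our contribution is to use \eqref{eq:intro} with arbitrary
preimages and to combine it with right exactness.

The paper is arranged as follows. Section \ref{sec:int} shows how a total
integral produces coinvariants. Section \ref{sec:main} contains the identity
\eqref{eq:intro} and the main theorem. In Section \ref{sec:proj} the same
identity gives relative projectivity, and \cite[Theorem 5.6]{ABM} is recovered
in full as Corollary \ref{cor:ABM}. Appendix \ref{sec:app} lists the definitions
and the formal properties of Hopf algebroids that we take for granted.

All algebras are associative and unital over a commutative ring $k$. An identity
map is denoted by the name of its object, and summation is implicit in Sweedler
indices. From now on $\hH$ is a Hopf algebroid with total algebra $H$, base
algebras $L$ and $R$, and a {\em bijective} antipode $S$. The letter $A$ denotes
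a right $\hH$-comodule algebra with unit map $\eta:R\to A$. Right and left
coactions are written
\begin{align*}
\varrho_R(x)&=x^{[0]}\ot_R x^{[1]}, &\varrho_L(x)&=x_{[0]}\ot_L x_{[1]},\\
\lambda_R(m)&=m\up{-1}\ot_R m\up{0}, &\lambda_L(m)&=m\dn{-1}\ot_L m\dn{0}.
\end{align*}

\section{Comodule algebras with a total integral}\label{sec:int}

Our first lemma allows us to verify coinvariance and colinearity for only one of
the two coactions. Compare \cite[Lemma 3.3]{Bo2}, and \cite[Corollary 2.22]{Bo3}
together with the discussion preceding it.

\begin{lemma}\label{lem:Phi}
Let $X$ be a right $\hH$-comodule.
\begin{itemize}
\item[1)] The following maps are mutually inverse:
\begin{align*}
\Phi_X&:X\ot_R H\to X\ot_L H,& x\ot_R h&\mapsto x_{[0]}\ot_L x_{[1]}S(h),\\
\Psi_X&:X\ot_L H\to X\ot_R H,& x\ot_L h&\mapsto x^{[0]}\ot_R S^{-1}(h)x^{[1]}.
\end{align*}
\item[2)] An element $x$ satisfies $\varrho_R(x)=x\ot_R1$ if and only if
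$\varrho_L(x)=x\ot_L1$.
\item[3)] An $\hH_R$-colinear map $f:X\to Y$ of right $\hH$-comodules is
$\hH$-colinear.
\end{itemize}
\end{lemma}

\begin{proof}
1) Both maps are well defined by \eqref{eq:Slin} and \eqref{eq:colin}. By
\eqref{eq:mixed} and \eqref{eq:antipode},
\begin{align*}
\Phi_X\Psi_X(x\ot_L h)
&=x_{[0]}\ot_L {x_{[1]}}^{(1)}S({x_{[1]}}^{(2)})h
=x_{[0]}\ot_L s_L\pi_L(x_{[1]})h=x\ot_L h,\\
\Psi_X\Phi_X(x\ot_R h)
&=x^{[0]}\ot_R hS^{-1}({x^{[1]}}_{(2)}){x^{[1]}}_{(1)}
=x^{[0]}\ot_R h\,t_R\pi_R(x^{[1]})=x\ot_R h.
\end{align*}

2) The bijection $\Phi_X$ sends $\varrho_R(x)=\Psi_X(x\ot_L1)$ to $x\ot_L1$, and
it sends $x\ot_R1$ to $\varrho_L(x)$.

3) By \eqref{eq:colin} we have $xl=x^{[0]}\pi_R(t_L(l)x^{[1]})$, so $f$ is
$L$-linear. It is compatible with $\Psi$, hence with $\Phi$, hence with
$\varrho_L=\Phi(\bullet\ot_R1)$.
\end{proof}

Applied to $\hH_{cop}$, the lemma gives the same statements for left comodules.
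We write $X^{co}$ and $\co M$ for the coinvariants of a right comodule $X$ and a
left comodule $M$, and we put $B:=A^{co}$.

The subalgebra $B$ commutes with $\eta(R)$, because the injective map
$\varrho_R$ sends both $b\eta(r)$ and $\eta(r)b$ to $b\ot_R s_R(r)$. By part 2),
both right coactions of $A$ are $B$-bilinear. So the left coactions
\eqref{eq:leftA} are right $B$-linear, and $\co A=B$. Thus, for a left
$B$-module $N$, the first factor makes $A\ot_BN$ an object of ${}^\hH_A\cM$. The
functor $A\ot_B\bullet$ is left adjoint to $\co{(\bullet)}$, with unit and
counit
\begin{align*}
u_N&:N\to\co{(A\ot_BN)},& v&\mapsto 1\ot_B v,\\
n_M&:A\ot_B\co M\to M,& a\ot_B m&\mapsto am.
\end{align*}
(The map $n_M$ is $\hH_R$-colinear by \eqref{eq:Hopfmod}, hence $\hH$-colinear.)
The {\em canonical map} is
$$
\can:A\ot_BA\to A\ot_RH,\qquad a\ot_Ba'\mapsto aa'^{[0]}\ot_Ra'^{[1]}.
$$
Composing the bijection $h\ot_Ra\mapsto a\ot_LS(h)$ with $\Psi_A$, we get a
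bijection $\psi:H\ot_RA\to A\ot_RH$, given by
\begin{equation}\label{eq:psi}
\psi(h\ot_Ra)=a^{[0]}\ot_Rha^{[1]},\qquad
\psi^{-1}(a\ot_Rh)=ha\up{-1}\ot_Ra\up{0}.
\end{equation}
It is right $A$-linear when $a\in A$ acts on $A\ot_RH$ through right
multiplication by $\varrho_R(a)$. In particular,
\begin{equation}\label{eq:leftcan}
\psi^{-1}\can(a\ot_Ba')=a\up{-1}\ot_Ra\up{0}a'.
\end{equation}

\begin{lemma}\label{lem:coinv}
Let $f:H\to A$ be a right $\hH_R$-colinear map and $M\in{}^\hH_A\cM$. For every
$m\in M$, the element
$$
f\tr m:=f(m\up{-1})\,m\up{0}
$$
is coinvariant. The operation $f\tr\bullet$ commutes with all morphisms of
${}^\hH_A\cM$.
\end{lemma}

\begin{proof}
Let $\theta:A\ot_RH\ot_RM\to H\ot_RM$ be $\psi^{-1}\ot_RM$ followed by the
action of $A$ on $M$. Then $\lambda_R(am)=\theta(a\ot_R\lambda_R(m))$ by
\eqref{eq:Hopfmod}. Also $\theta(\varrho_R(a)\ot_Rm)=1\ot_Ram$, since
$\varrho_R(a)=\psi(1\ot_Ra)$. Coassociativity and the colinearity of $f$ now
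give
$$
\lambda_R(f\tr m)
=\theta\big(f(m\up{-1})\ot_R\lambda_R(m\up{0})\big)
=\theta\big(\varrho_R(f(m\up{-1}))\ot_Rm\up{0}\big)
=1\ot_R(f\tr m).
$$
The last assertion is clear from the definition.
\end{proof}

\begin{definition}
A {\em total integral} is a morphism $j:H\to A$ of right $\hH$-comodules such
that $j(1)=1$.
\end{definition}

Being linear over $L$ and $R$, a total integral satisfies
\begin{equation}\label{eq:jlin}
j\big(s_R(r)hs_R(r')\big)=\eta(r)j(h)\eta(r').
\end{equation}

\begin{lemma}\label{lem:nu}
Let $j$ be a total integral and $X\in\cM^\hH_A$. The map
$$
\nu_X:X\ot_LH\to X,\qquad x\ot_Lh\mapsto x^{[0]}j\big(S(x^{[1]})h\big)
$$
is a retraction of $\varrho_L$. It is $\hH_R$-colinear for the coaction
$X\ot_L\gamma_R$ on its domain.
\end{lemma}

\begin{proof}
The map $\nu_X$ is $\Psi_X$ followed by $x\ot_Rh\mapsto x\,j(S(h))$. It is well
defined and right $R$-linear by \eqref{eq:Slin} and \eqref{eq:jlin}. By Lemma
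\ref{lem:Phi}~1), the elements $x_{[0]}\ot_Lx_{[1]}h$ span $X\ot_LH$, and
$$
\nu_X(x_{[0]}\ot_Lx_{[1]}h)=x\,j(h).
$$
For $h=1$ this says that $\nu_X\varrho_L=X$. By \eqref{eq:mixed} and the
multiplicativity of $\gamma_R$, the coaction $X\ot_L\gamma_R$ sends
$x_{[0]}\ot_Lx_{[1]}h$ to
${x^{[0]}}_{[0]}\ot_L{x^{[0]}}_{[1]}h^{(1)}\ot_Rx^{[1]}h^{(2)}$. Applying
$\nu_X\ot_RH$, we obtain
$x^{[0]}j(h^{(1)})\ot_Rx^{[1]}h^{(2)}=\varrho_R(x\,j(h))$.
\end{proof}

In particular, every $y\in A$ determines an $\hH_R$-colinear map
\begin{equation}\label{eq:jy}
j_y:H\to A,\qquad j_y(h):=\nu_A(y\ot_Lh)=y^{[0]}j\big(S(y^{[1]})h\big),
\end{equation}
to which Lemma \ref{lem:coinv} applies.

The theorem of \cite{ABM} refers to the equivalent conditions of
\cite[Theorem 4.2]{ABM}. We use only the first of them. The next proposition is
included so that the comparison in Section \ref{sec:proj} is self-contained.
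Call a right $\hH$-comodule $X$ {\em relative injective} if $\hH$-colinear maps
into $X$ extend along every $\hH$-colinear map that has a right $L$-linear
retraction.

\begin{proposition}\label{prop:inj}
The following assertions are equivalent.
\begin{itemize}
\item[(i)] There is a total integral.
\item[(ii)] The $\hH$-comodule $A$ is relative injective.
\item[(iii)] Every object of $\cM^\hH_A$ is a relative injective $\hH$-comodule.
\item[(iv)] The inclusion $\Hom^\hH(Y,X)\subseteq\Hom_L(Y,X)$ has a retraction
which is natural in $Y\in\cM^\hH$ and $X\in\cM^\hH_A$. (This is the relative
separability condition of \cite{ABM}.)
\end{itemize}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(iv) Send $g$ to
$\widetilde g:=\nu_X\circ(g\ot_LH)\circ\varrho_L$. This is natural in $X$ and
$Y$. The map $\widetilde g$ is colinear by Lemmas \ref{lem:nu} and
\ref{lem:Phi}~3), and $\widetilde g=g$ if $g$ is colinear.

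(iv)$\Rightarrow$(iii) Let $i$ be colinear with an $L$-linear retraction $q$.
For a colinear map $g$, naturality gives
$\widetilde{gq}\circ i=\widetilde{gqi}=g$.

(iii)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(i) The colinear map $s_R:R\to H$ has the right $L$-linear
retraction $\pi_Rt_L\pi_L$. An extension of $\eta$ along $s_R$ is a total
integral.
\end{proof}

We end the section by recording the left-right symmetry of our hypotheses.

\begin{lemma}\label{lem:sym}
Consider the right $\hH_{cop}$-comodule algebra $A^{op}$ of \ref{app:sym}. Its
coinvariant subalgebra is $B^{op}$. Up to the order of tensor factors, its
canonical map is $\psi^{-1}\can$. It has a total integral if and only if $A$
has one.
\end{lemma}

\begin{proof}
The first two claims are the equality $\co A=B$ and \eqref{eq:leftcan}. If $j$
is a total integral for $A$, then $jS$ is unital and left $R$-linear, and by
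\eqref{eq:leftA} and \eqref{eq:anticomult},
$$
\lambda_R(jS(h))=S^{-1}(S(h)_{(2)})\ot_Rj(S(h)_{(1)})=h^{(1)}\ot_RjS(h^{(2)}).
$$
So $jS$ is a total integral for $A^{op}$, by Lemma \ref{lem:Phi}~3). The
converse follows because the passage to $(\hH_{cop},A^{op})$ is an involution.
\end{proof}

\section{The Schneider type theorem}\label{sec:main}

The main theorem rests on the following identity.

\begin{lemma}\label{lem:key}
Let $j$ be a total integral, $M\in{}^\hH_A\cM$ and $m\in M$. Suppose that
finitely many elements $h_i\in H$, $m_i\in M$ and
$x_{i\alpha},y_{i\alpha}\in A$ satisfy
$$
\lambda_L(m)=\sum_ih_i\ot_Lm_i
\qquad\text{and}\qquad
\can\Big(\sum_\alpha x_{i\alpha}\ot_By_{i\alpha}\Big)=1\ot_Rh_i
\quad\text{for all }i.
$$
Then
\begin{equation}\label{eq:key}
m=\sum_{i,\alpha}x_{i\alpha}\,(j_{y_{i\alpha}}\tr m_i).
\end{equation}
\end{lemma}

\begin{proof}
Fix $h\in H$. The map $A\ot_RH\to A$, $a\ot_Rh'\mapsto a\,j(S(h')h)$ is well
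defined by \eqref{eq:Slin} and \eqref{eq:jlin}. Applying it to the second
hypothesis gives $\sum_\alpha x_{i\alpha}\,j_{y_{i\alpha}}(h)=j(S(h_i)h)$. So
the right hand side of \eqref{eq:key} is
$$
\sum_ij\big(S(h_i)\,m_i\up{-1}\big)m_i\up{0}
=j\big(S({m\up{-1}}_{(1)})\,{m\up{-1}}_{(2)}\big)m\up{0}
=j\big(s_R\pi_R(m\up{-1})\big)m\up{0}=m.
$$
In the first equality, the map $h\ot_Lh'\ot_Rm'\mapsto j(S(h)h')m'$ is applied
to both sides of \eqref{eq:mixedleft}. The second is the antipode axiom, and the
third follows from \eqref{eq:jlin} and counitality.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\hH$ be a Hopf algebroid with a bijective antipode, $A$ a right
$\hH$-comodule algebra and $B=A^{co}$. The following assertions are equivalent.
\begin{itemize}
\item[(a)] The map $\can$ is bijective, and $B$ is a direct summand of the right
$B$-module $A$.
\item[(b)] The map $\can$ is surjective, and there is a total integral.
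\item[(c)] The functors $\co{(\bullet)}:{}^\hH_A\cM\to{}_B\cM$ and
$A\ot_B\bullet$ are inverse equivalences, and $B$ is a direct summand of the
right $B$-module $A$.
\item[(a$'$)] The map $\can$ is bijective, and $B$ is a direct summand of the
left $B$-module $A$.
\item[(c$'$)] The functors $(\bullet)^{co}:\cM^\hH_A\to\cM_B$ and
$\bullet\ot_BA$ are inverse equivalences, and $B$ is a direct summand of the
left $B$-module $A$.
\end{itemize}
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(c) Let $j$ be a total integral. By Lemma \ref{lem:coinv},
$p:=j\tr\bullet$ maps $A$ to $\co A=B$. It is right $B$-linear because
$\lambda_R$ is. Since $j(1)=1$, the operation $j\tr\bullet$ fixes every
coinvariant. So $p$ is a retraction of the inclusion $B\to A$.

{\em The unit $u_N$ is bijective.} It is injective because $p\ot_BN$ is a left
inverse. It is surjective because a coinvariant $z=\sum_ia_i\ot_Bv_i$ satisfies
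$$
z=j\tr z=\sum_ip(a_i)\ot_Bv_i=1\ot_B\sum_ip(a_i)v_i.
$$

{\em The counit $n_M$ is surjective.} As $\can$ is onto, Lemma \ref{lem:key}
applies to every $m\in M$ and every way of writing $\lambda_L(m)$. The elements
$j_{y_{i\alpha}}\tr m_i$ in \eqref{eq:key} are coinvariant by Lemma
\ref{lem:coinv}.

{\em The counit $n_M$ is injective.} Put $Z:=A\ot_B\co M$ and $K:=\ker n_M$. We
have just seen that every coinvariant of $Z$ has the form $1\ot_Bm$. Since
$n_M(1\ot_Bm)=m$, it follows that $K\cap\co Z=0$. As $n_M$ is surjective and
left $L$-linear, the sequence
$$
H\ot_LK\longrightarrow H\ot_LZ\longrightarrow H\ot_LM\longrightarrow0
$$
is exact. Let $z\in K$. Then $(H\ot_Ln_M)\lambda_L(z)=\lambda_L(n_M(z))=0$, so
we can write $\lambda_L(z)=\sum_ih_i\ot_Lz_i$ with all $z_i\in K$. By Lemma
\ref{lem:coinv}, $j_y\tr z_i$ lies in $K\cap\co Z=0$ for every $y\in A$. Lemma
\ref{lem:key}, applied to $z\in Z$, now gives $z=0$.

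(c)$\Rightarrow$(a) Let $M:=H\ot_RA$, with the coactions $\gamma_R\ot_RA$ and
$\gamma_L\ot_RA$. Transport the left multiplication of $A$ on $A\ot_RH$ to $M$
along $\psi$. By \eqref{eq:psi} and the right $A$-linearity of $\psi$, the
resulting action is
$$
a(h\ot_Ra')=ha\up{-1}\ot_Ra\up{0}a'.
$$
The two conditions \eqref{eq:Hopfmod} follow from the multiplicativity of the
coproducts, combined respectively with the coassociativity of $\lambda_R$ on $A$
and with \eqref{eq:mixedleft} for $A$. Hence $M\in{}^\hH_A\cM$. Applying
$H\ot_R\pi_R\ot_RA$ to the equation $\lambda_R(z)=1\ot_Rz$ shows that
$a\mapsto1\ot_Ra$ is an isomorphism of left $B$-modules $A\to\co M$. Under this
isomorphism $n_M$ becomes $\psi^{-1}\can$, by \eqref{eq:leftcan}. The counit of
an adjunction between equivalences is invertible, so $\can$ is bijective.

(a)$\Rightarrow$(b) Let $p:A\to B$ be a right $B$-linear retraction of the
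inclusion, and define $j$ as the composite
$$
H\xrightarrow{\ 1\ot_R\bullet\ }A\ot_RH\xrightarrow{\ \can^{-1}\ }A\ot_BA
\xrightarrow{\ p\ot_BA\ }B\ot_BA\cong A.
$$
Each arrow is $\hH_R$-colinear for the coactions on the last tensor factors, and
$j(1)=1$. By Lemma \ref{lem:Phi}~3), $j$ is a total integral.

Finally, by Lemma \ref{lem:sym} and \ref{app:sym}, the assertions (a), (b) and
(c) for $(\hH_{cop},A^{op})$ are the assertions (a$'$), (b) and (c$'$) for
$(\hH,A)$.
\end{proof}

\section{Relative projectivity}\label{sec:proj}

Let $B$ be a $T$-ring, that is, let an algebra map $T\to B$ be given. The right
$B$-module $A$ is {\em $T$-relative projective} if the multiplication
$A\ot_TB\to A$ has a right $B$-linear section. The left handed notion is defined
symmetrically. The {\em lifted canonical map}
$$
\widetilde\can{}^T:A\ot_TA\to A\ot_RH
$$
is the projection onto $A\ot_BA$ followed by $\can$. As in \cite{ABM}, we regard
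its domain and codomain as right and left $L$-modules via
\begin{align}
(a\ot_Ta')l&=a\ot_T\eta(\pi_Rt_L(l))a',&(a\ot_Rh)l&=a\ot_Rt_L(l)h,
\label{eq:rightL}\\
l(a\ot_Ta')&=a\eta(\pi_Rs_L(l))\ot_Ta',&l(a\ot_Rh)&=a\ot_Rs_L(l)h.
\label{eq:leftL}
\end{align}
A section of $\widetilde\can{}^T$ lets us choose the preimages in Lemma
\ref{lem:key} linearly. This is all that relative projectivity requires.

\begin{proposition}\label{prop:proj}
Assume that there is a total integral. If $\widetilde\can{}^T$ has a right
(respectively, left) $L$-linear section, then $A$ is a $T$-relative projective
right (respectively, left) $B$-module.
\end{proposition}

\begin{proof}
Let $\zeta$ be a right $L$-linear section. Then
$\sigma:=\zeta(1\ot_R\bullet):H\to A\ot_TA$ is right $L$-linear. Consider
$$
P:A\ot_LA\to B,\qquad y\ot_La\mapsto j_y\tr a .
$$
This map is well defined, being the composite of $A\ot_L\lambda_R$,
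$\nu_A\ot_RA$ and the multiplication. It takes values in $B$ by Lemma
\ref{lem:coinv}. It is $B$-bilinear, since $j_{by}=bj_y$ and $\lambda_R$ is
right $B$-linear. Hence
$$
A\xrightarrow{\ \lambda_L\ }H\ot_LA\xrightarrow{\ \sigma\ot_LA\ }A\ot_TA\ot_LA
\xrightarrow{\ A\ot_TP\ }A\ot_TB
$$
is right $B$-linear. It is a section of the multiplication by Lemma
\ref{lem:key} for $M=A$.

For the other case we pass to $(\hH_{cop},A^{op})$ and the $T^{op}$-ring
$B^{op}$, using Lemma \ref{lem:sym}. Its lifted canonical map is
$\psi^{-1}\widetilde\can{}^T$. The actions \eqref{eq:rightL} for this pair are
the action \eqref{eq:leftL} on $A\ot_TA$ and the action
$l(h\ot_Ra)=s_L(l)h\ot_Ra$ on $H\ot_RA$. By \eqref{eq:psi}, $\psi$ carries the
latter to the action \eqref{eq:leftL} on $A\ot_RH$. So the first case applies.
\end{proof}

\begin{corollary}[{\cite[Theorem 5.6]{ABM}}]\label{cor:ABM}
Let $\hH$ be a Hopf algebroid with a bijective antipode and $A$ a right
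$\hH$-comodule algebra, such that $B=A^{co}$ is a $T$-ring.
\begin{itemize}
\item[1)] Suppose that $\widetilde\can{}^T$ is a split epimorphism of the right
$L$-modules \eqref{eq:rightL}. Then each of the assertions {\rm(a)} and
{\rm(c)} of Theorem \ref{thm:main} is equivalent to the conditions of
Proposition \ref{prop:inj}. When they hold, the right $B$-module $A$ is a
generator and is $T$-relative projective.
\item[2)] Suppose that $\widetilde\can{}^T$ is a split epimorphism of the left
$L$-modules \eqref{eq:leftL}. Then each of the assertions {\rm(a$'$)} and
{\rm(c$'$)} of Theorem \ref{thm:main} is equivalent to the conditions of
Proposition \ref{prop:inj}. When they hold, the left $B$-module $A$ is a
generator and is $T$-relative projective.
\end{itemize}
\end{corollary}

\begin{proof}
In either case $\can$ is surjective, so assertion (b) of Theorem \ref{thm:main}
reduces to the existence of a total integral. A module having $B$ as a direct
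summand is a generator. The remaining claim is Proposition \ref{prop:proj}.
\end{proof}

\begin{remark}
The left comodule counterparts of the conditions in Proposition \ref{prop:inj},
also mentioned in \cite[Theorem 4.2]{ABM}, are the same conditions for
$(\hH_{cop},A^{op})$. They are equivalent to the original ones by Lemma
\ref{lem:sym}.

If $H$ is a Hopf algebra over a field and $T=k$, then $\widetilde\can{}^T$
splits as soon as $\can$ is onto. Under assertion (b) of Theorem \ref{thm:main},
$A$ is therefore a projective generator, hence faithfully flat, as a left and as
a right $B$-module. This is the conclusion of Schneider's original theorem.
\end{remark}

\appendix
\section{Hopf algebroids and their comodules}\label{sec:app}

The conventions below are those of \cite{ABM}. For the definitions and their
immediate consequences see \cite{Bo1} and \cite{Bo4}.

\begin{claim}
A {\bf Hopf algebroid} $\hH$ consists of a left bialgebroid
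$\hH_L=(H,L,s_L,t_L,\gamma_L,\pi_L)$, a right bialgebroid
$\hH_R=(H,R,s_R,t_R,\gamma_R,\pi_R)$ on the same algebra $H$, and an antipode
$S:H\to H$. The source maps $s_L,s_R$ are algebra maps, and the target maps
$t_L,t_R$ are anti-algebra maps. The algebra $H$ is an $L$-coring
$(H,\gamma_L,\pi_L)$ and an $R$-coring $(H,\gamma_R,\pi_R)$ for the actions
$$
l\cdot h\cdot l'=s_L(l)t_L(l')h,\qquad r\cdot h\cdot r'=hs_R(r')t_R(r).
$$
Tensor products of $H$ over $L$ and $R$ always refer to these actions. The
coproducts $\gamma_L(h)=h_{(1)}\ot_Lh_{(2)}$ and
$\gamma_R(h)=h^{(1)}\ot_Rh^{(2)}$ take values in the Takeuchi products, where
factorwise multiplication makes sense. They are unital and multiplicative, and
the counits are unital. The two bialgebroids are linked by
\begin{gather*}
s_R\pi_Rt_L=t_L,\qquad t_R\pi_Rs_L=s_L,\qquad
s_L\pi_Lt_R=t_R,\qquad t_L\pi_Ls_R=s_R,\\
(\gamma_R\ot_LH)\gamma_L=(H\ot_R\gamma_L)\gamma_R,\qquad
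(\gamma_L\ot_RH)\gamma_R=(H\ot_L\gamma_R)\gamma_L.
\end{gather*}
In particular, $\pi_Rt_L:L\to R$ is an anti-isomorphism of algebras. The
antipode satisfies
\begin{gather}
S\big(t_L(l)ht_R(r)\big)=s_R(r)S(h)s_L(l),\label{eq:Slin}\\
S(h_{(1)})h_{(2)}=s_R\pi_R(h),\qquad h^{(1)}S(h^{(2)})=s_L\pi_L(h).
\label{eq:antipode}
\end{gather}
It is a consequence of the axioms that $S$ is an anti-algebra map and that
\begin{equation}\label{eq:anticomult}
\gamma_LS(h)=S(h^{(2)})\ot_LS(h^{(1)}),\qquad
\gamma_RS(h)=S(h_{(2)})\ot_RS(h_{(1)}).
\end{equation}
For bijective $S$, the first identity in \eqref{eq:antipode} can be rewritten as
$S^{-1}(h_{(2)})h_{(1)}=t_R\pi_R(h)$.
\end{claim}

\begin{claim}
A {\bf right $\hH$-comodule} $X$ is a right comodule of both corings, such that
each coaction is a morphism of comodules for the other coring. This means that
\begin{gather}
\varrho_R(xl)=x^{[0]}\ot_Rt_L(l)x^{[1]},\qquad
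\varrho_L(xr)=x_{[0]}\ot_Lx_{[1]}s_R(r),\label{eq:colin}\\
(\varrho_R\ot_LH)\varrho_L=(X\ot_R\gamma_L)\varrho_R,\qquad
(\varrho_L\ot_RH)\varrho_R=(X\ot_L\gamma_R)\varrho_L.\label{eq:mixed}
\end{gather}
A map is {\em $\hH$-colinear} if it is a morphism of comodules for both corings.
Colinearity always includes linearity over the base algebra. The resulting
category is $\cM^\hH$. It contains $H$, with the two coproducts as coactions. It
also contains $R$, with both coactions given by $r\mapsto1\ot s_R(r)$ and with
$L$-action $r\cdot l=\pi_Rt_L(l)r$.

{\bf Left $\hH$-comodules} $M$ are defined symmetrically. Their coaction
$\lambda_R$ is left $L$-linear, and
\begin{equation}\label{eq:mixedleft}
(H\ot_L\lambda_R)\lambda_L=(\gamma_L\ot_RM)\lambda_R.
\end{equation}
\end{claim}

\begin{claim}
A {\bf right $\hH$-comodule algebra} is an algebra $A$ with an algebra map
$\eta:R\to A$ and a right $\hH$-comodule structure. The underlying actions are
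$a\cdot r=a\eta(r)$ and $a\cdot l=\eta(\pi_Rt_L(l))a$, and both coactions are
unital and multiplicative for the factorwise product. In particular, $\eta$ is
$\hH$-colinear.

An object of the category $\cM^\hH_A$ of {\bf right relative Hopf modules} is a
right $A$-module and right $\hH$-comodule $X$, on which $R$ acts through $\eta$,
such that
$$
\varrho_R(xa)=x^{[0]}a^{[0]}\ot_Rx^{[1]}a^{[1]},\qquad
\varrho_L(xa)=x_{[0]}a_{[0]}\ot_Lx_{[1]}a_{[1]}.
$$
For bijective $S$, it follows from \eqref{eq:anticomult} that $A$ is also a left
$\hH$-comodule. The actions are $r\cdot a=\eta(r)a$ and
$l\cdot a=a\eta(\pi_Rs_L(l))$, and the coactions are
\begin{equation}\label{eq:leftA}
a\up{-1}\ot_Ra\up{0}=S^{-1}(a_{[1]})\ot_Ra_{[0]},\qquad
a\dn{-1}\ot_La\dn{0}=S^{-1}(a^{[1]})\ot_La^{[0]}.
\end{equation}
An object of the category ${}^\hH_A\cM$ of {\bf left relative Hopf modules} is a
left $A$-module and left $\hH$-comodule $M$, on which $R$ acts through $\eta$,
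such that
\begin{equation}\label{eq:Hopfmod}
\begin{aligned}
\lambda_R(am)&=m\up{-1}a\up{-1}\ot_Ra\up{0}m\up{0},\\
\lambda_L(am)&=m\dn{-1}a\dn{-1}\ot_La\dn{0}m\dn{0}.
\end{aligned}
\end{equation}
In both categories the morphisms are the $A$-linear and $\hH$-colinear maps, and
$A$ itself is an object.
\end{claim}

\begin{claim}\label{app:sym}
Let $S$ be bijective. Reversing both coproducts, exchanging source and target
maps, and replacing $L$, $R$, $S$ by $L^{op}$, $R^{op}$, $S^{-1}$ gives the
{\bf co-opposite} Hopf algebroid $\hH_{cop}$. Its right comodules are the left
$\hH$-comodules, and conversely. The coactions \eqref{eq:leftA} make $A^{op}$ a
right $\hH_{cop}$-comodule algebra. Formula \eqref{eq:leftA} for the pair
$(\hH_{cop},A^{op})$ returns the original coactions $\varrho_R$ and $\varrho_L$.
So the construction is an involution, and \eqref{eq:Hopfmod} shows that the left
relative Hopf modules of $(\hH_{cop},A^{op})$ are the objects of $\cM^\hH_A$.
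\end{claim}

\end{document}
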